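\documentclass[aps,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{Many-body Localization of Static and Periodically Driven Ising Spin-$S$ Chains up to Exponentially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove many-body localization (MBL) bounds for random-field chains of arbitrary spin $S$, with or without periodic driving, and with no assumption on level statistics. Let $J$ be the strength of the spin-flip terms, $h$ the disorder strength, $\omega$ the driving frequency, and $\gamma=J/\min(h,\omega)$. First, we show that a chain of $N$ spins has a complete set of exponentially local integrals of motion with probability at least $e^{-C\gamma N}$. The linear dependence on $\gamma$ is optimal. The best previous unconditional bound of this kind was $e^{-\gamma^{c}N}$, with an unspecified exponent $c$, for static spin-1/2 chains. We also show that resampling a fraction $C\gamma$ of the fields localizes a chain of any length. Then we turn to the dynamics of arbitrarily long chains. A spin keeps its magnetization up to time $t$, in every initial state, with probability at least $(2+Jt)^{-C\gamma}$. The relaxation time of a static chain is therefore at least exponential in $h/J$. Information spreads no faster than $t^{C\gamma}$. Lastly, we discuss the driven chains, for which the frequency may lie far below the disorder strength.
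\end{abstract}

\maketitle

\section{Introduction}

The question whether disorder can prevent thermalization goes back to Anderson \cite{And}. Perturbative arguments indicate that localization survives weak interactions \cite{BAA}, and the resulting many-body localized (MBL) phase is described by local integrals of motion (LIOMs) \cite{LIOM}. Its existence is still debated. Some numerical work suggests a relaxation time that grows exponentially with the disorder strength $h$ but stays finite \cite{Sun}.

Rigorous work has concentrated on static spin-1/2 chains. Imbrie \cite{Imb} gave a multiscale argument for MBL under the assumption of limited level attraction. Recent papers prove MBL under this assumption \cite{DHH,Bor}, which itself remains open. It has been avoided for chains with a heavy-tailed distribution of weak links \cite{Bor}. For bounded fields and uniform couplings, the strongest unconditional full-spectrum result we know is that of De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{DGHP}. They prove that a spin-1/2 chain of length $N$ with small coupling $\gamma$ is localized with probability at least $e^{-\gamma^{c}N}$, for an unspecified $c>0$, and they deduce subdiffusive heat transport.

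The dynamics has also been bounded directly. Local memory is known to persist up to times that are quasi-polynomial in $h$ \cite{DHMP,MLL}, and there are related bounds for quasi-periodic fields \cite{MLL,SunQ}. The theorem of Ref.~\cite{DGHP} implies a stretched exponential memory time. Sub-ballistic light cones have been proved for heavy-tailed fields \cite{Bal}.

Periodic driving is expected to preserve MBL when the frequency is not too small \cite{Floq}. The general rigorous bounds on heating \cite{ADHH} hold for a finite time and require the frequency to exceed all local energy scales, including $h$. We know of no counterpart of Ref.~\cite{DGHP} for driven chains.

Chains of spin 1 and higher have been studied numerically \cite{Spin1}. Hu \emph{et al.} \cite{Hu} diagonalized Ising spin-1 chains of six and eight sites. From the excited-state fidelity and the local magnetization they reported an MBL transition, and they also considered periodic driving.

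How much of this localization can be proved for long chains, and how does it scale with $h$? This paper treats every spin $S$, and static and driven chains together. We first construct the LIOMs with probability $e^{-C\gamma N}$. This rate is optimal and is new even for static spin-1/2 chains. We then bound the local magnetization and the spreading of information, and finally discuss the role of the drive.

Our proof follows the strategy of Refs.~\cite{Imb,DGHP}. From them we take the Newton iteration and the idea of bounding whole products of denominators by integrating over the fields at flipped sites. Our generators are a version of the ``triads'' of Ref.~\cite{DGHP}. The main new step is a cutting argument (Lemma~\ref{cut}), which reduces every product of denominators to products that are easy to integrate.

\section{Model used for the proofs}

We consider an open chain of $N$ spins of length $S$,
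\begin{equation}
H(t)=\sum_{i=1}^{N}h_iS_i^z+\sum_{i=1}^{N}G_i(t)+\sum_{i=1}^{N}V_i(t).\label{H}
\end{equation}
The Hermitian operators $G_i$ and $V_i$ act on the sites of the chain in $[i,i+R]$, where $R\ge1$. They are non-random, piecewise continuous in $t$, and periodic with period $T=2\pi/\omega$. Each $G_i$ is diagonal in the $S^z$ basis and may be arbitrarily large, while $\|V_i(t)\|\le J$. The fields $h_i\in[-h,h]$ are independent, with densities bounded by $1/h$. The uniform distribution is an example. The small parameter is
\begin{equation}
\gamma=J/\min(h,\omega).
\end{equation}
A static Hamiltonian has every period, and for it we set $\omega=h$.

Equation (\ref{H}) contains the random-field Heisenberg chain. It also contains the chains in Eqs.~(6) and (7) of Ref.~\cite{Hu}, the second of which has
\begin{equation}
G_i=S_i^zS_{i+1}^z,\qquad V_i=\sum_{d=2,3}\bigl(S_i^xS_{i+d}^x+S_i^yS_{i+d}^y\bigr),\qquad J\le4S^2 .
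\end{equation}
The nearest-neighbor model of Ref.~\cite{Hu} and its driven version, Eqs.~(3) and (11) there, have $V_i=0$ as printed. Their eigenstates are product states for every $h$, so they have no localization transition.

Let $W(t)$ be the propagator of $H$, and let $O(t)=W(t)^\dagger OW(t)$. Intervals consist of integers, and $|I|$ is the number of sites in $I$. For an interval $\Lambda\subset[1,N]$, we obtain $H_\Lambda$ from $H$ by deleting every $V_i$ with $[i,i+R]\cap[1,N]\not\subset\Lambda$. Its propagator is $W_\Lambda$. In particular $H_{[1,N]}=H$.

\section{Results and discussion}

We begin with the eigenstates.

\begin{theorem}\label{main}
For every $\zeta\in(0,1)$ there is a constant $C_*=C_*(S,R,\zeta)$ such that the following holds whenever $\eta:=C_*\gamma\le1$. For all $N$ and $\Lambda$ there is an event $\cG_\Lambda$, determined by the fields in $\Lambda$, with these properties.

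(a) $\PP(\cG_\Lambda)\ge e^{-\eta|\Lambda|}$.

(b) The fields $(h_i)$ can be coupled to fields $(h_i')$ that lie in $\cG_\Lambda$ almost surely and satisfy $\PP(h_i'\ne h_i)\le\eta$ for every $i$.

(c) On $\cG_\Lambda$ there are a $T$-periodic unitary $U(t)$ and $T$-periodic Hermitian diagonal operators $D_K(t)$, supported on intervals $K$, such that
\begin{equation}
W_\Lambda(t)=U(t)^\dagger e^{-\ii\int_0^tD}\,U(0),\qquad D=\sum_i(h_iS_i^z+G_i)+\sum_KD_K,\label{diag}
\end{equation}
and at all times
\begin{equation}
\|D_K\|\le C_*J\zeta^{|K|},\qquad\|U^\dagger S_i^zU-S_i^z\|\le\zeta,\qquad\|[UOU^\dagger,O']\|\le\zeta^d\|O\|\|O'\|.\label{loc}
\end{equation}
Here $O$ and $O'$ act on two half-lines at distance $d\ge1$, in either order. For a static chain, $U$ and $D$ do not depend on $t$.
\end{theorem}

The operators $U(0)^\dagger S_i^zU(0)$ form a complete set of LIOMs. For each spin configuration $\sigma$, the state $U(0)^\dagger|\sigma\rangle$ is an eigenstate of $H_\Lambda$, or of $W_\Lambda(T)$ in the driven case. Its local magnetizations are within $\zeta$ of $\sigma_i$. By (a), a static chain with $N\ll h/(C_*J)$ is fully localized with high probability. By (b), a chain of any length becomes fully localized when an expected fraction at most $C_*\gamma$ of its fields is changed.

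The rate in (a) is optimal up to the constant. Take uniform fields, $G_i=0$ and $V_i=(J/S)S_i^x$. If $|h_i|\le J/S$, then $\sup_t\|S_i^z(t)-S_i^z\|\ge\sqrt2S>2/3$, whereas (c) would give at most $2\zeta$. For $\zeta\le1/3$, property (c) therefore holds for the whole chain with probability at most $e^{-\gamma N/S}$.

We now prove Theorem~\ref{main}. Energies are measured in units of $C_*J$, so that $J=1/C_*$ and $h,\omega\ge1/\eta\ge1$. Constants $C$ depend only on $S$ and $R$. We choose $\lambda$ large, then $\varepsilon$ and $\theta$ small, and finally $J$ small. Only $\theta$ and $J$ depend on $\zeta$. We put $q=2S+1$ and extend the chain to $\mathbb Z$ by sites of spin 0. The length scales are
\begin{equation}
L_0=3R+1,\qquad L_{k+1}=\lfloor3L_k/2\rfloor\ge4L_k/3 .
\end{equation}

\medskip\noindent\textbf{Diagrams.}
A \emph{transition} on an interval $I$ is an operator $E=|\tau\rangle\langle\sigma|$, with $\sigma,\tau$ configurations on $I$. Its \emph{flips} are the sites with $\tau_i\ne\sigma_i$. We require $i\in\Lambda$ and $[i-R,i+R]\subset I$ for every flip $i$. If the intervals of two transitions meet or abut, their product is zero or a transition on the union, and the vectors $\tau-\sigma$ add. Two transitions commute unless one of them has a flip in the intersection of their intervals.

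A \emph{diagram} is a nonzero product of transitions, recorded as a binary tree together with the way it was built. Its leaves are the factors. Each vertex $u$ carries the product $E_u$ of the leaves below it, which is a transition on an interval $I_u$. The \emph{overlap} $\Omega_b$ of an internal vertex $b$ is the intersection of the intervals of its two children, and $o_b=|\Omega_b|$. The \emph{order} $n(g)$ of a diagram $g$ is the total length of its leaves, so that
\begin{equation}
n(g)=|I_g|+\sum_bo_b .\label{order}
\end{equation}
We define sets $\cT_k$ of \emph{terms} and $\cA_k$ of \emph{generators} of step $k$. A term of step $k$ is \emph{short} if its length is less than $L_{k+1}$. Fix a total order on intervals.
\begin{itemize}
\item[(R1)] $\cT_0$ consists of the transitions of length $L_0$. We call them original leaves.
\item[(R2)] A generator of step $k$ starts from a short $v\in\cT_k$ with at least one flip, called its \emph{base}. The base is multiplied successively, from either side, by at most two short terms of steps $\le k$ that have no flips and whose intervals meet $I_v$.
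\item[(R3)] A term of step $k+1$ starts from some $y\in\cT_k$. It is multiplied successively, from either side, by $p\ge0$ generators of step $k$ whose base intervals form a non-decreasing sequence. In each multiplication, at least one of the two factors must have a flip in the overlap. If $y$ is short, we require $p\ge1$. If the result is shorter than $L_{k+1}$, it is padded to length $L_{k+1}$ by one adjacent leaf without flips on its right.
\end{itemize}
Terms of step $k$ have length at least $L_k$. A generator $a$ of step $k=k(a)$ has
\begin{equation}
L_k\le|I_a|\le3L_{k+1}\le9L_k/2 .
\end{equation}
\emph{Extended} diagrams obey the same rules, except that every transition with $L_k\le|I|<L_{k+1}$ is also admitted as a one-leaf term of step $k$. Diagrams are not extended unless we say so.

We need two elementary facts. First, in any diagram $g$, extended or not, the bases of step $k$ are disjoint subtrees. There are thus at most $n(g)/L_k$ of them. Since $\sum_kL_k^{-1}\ln L_k<\infty$, for each $C\ge1$ there is $C'$ with
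\begin{equation}
\prod_{a\in g}CL_{k(a)}\le C'^{\,n(g)},\label{poly}
\end{equation}
where the product runs over the generators in $g$.

Second, the total length $n_0(g)$ of the original leaves satisfies
\begin{equation}
n_0(g)\ge n(g)/2 .\label{bare}
\end{equation}
To see this, we check that $\pi=2n_0-n-|I|$ is never negative. It vanishes on $\cT_0$, and a product has $\pi=\pi_1+\pi_2+o$. Before padding, a product of length $\ell\ge L_k$ has at least two factors of length $\ge L_k$, so $\pi\ge2L_k-\ell$. Padding lowers $\pi$ by $2(L_{k+1}-\ell)\le2L_k-\ell$.

\begin{lemma}\label{count}
For large $\lambda$ and all $k$ and $I$, the sum of $e^{-\lambda n(g)}$ over the extended terms of step $k$ with $I_g=I$ is at most $e^{-\lambda|I|/4}$. The same holds for generators.
\end{lemma}

\emph{Proof.} We prove by induction that the sum over terms is at most $e^{-\mu_k|I|}$, where $\mu_k=\frac\lambda4(1+L_k^{-1/2})\le\lambda/2$. For $k=0$ the sum is at most $(q^2e^{-\lambda})^{|I|}$, which suffices.

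Put $\nu=(\mu_k-\mu_{k+1})/2\ge\lambda L_k^{-1/2}/64$, and give $g$ the weight $e^{-\lambda n(g)+(\mu_k-\nu)|I_g|}$. This weight is submultiplicative. By induction, the terms of a given step $\le k$ with a given interval $I$ have total weight at most $e^{-\nu|I|}$. The step of a short term is fixed by its length, and at most $2L_{k+1}^2$ intervals shorter than $L_{k+1}$ meet a given base. The generators with a given base interval therefore have total weight at most
\[
\alpha=(1+4L_{k+1}^2)^2e^{-\nu L_k}.
\]
For large $\lambda$, uniformly in $k$, we have $9L_{k+1}^2\alpha\le1$ and $4\alpha L_{k+1}\le\nu/2$. The first inequality gives the claim for generators.

Now consider the terms of step $k+1$ on $I$. There are at most $|I|^2$ intervals for $y$ and at most $|I|L_{k+1}$ base intervals. Since the latter occur in non-decreasing order, the sequences of generators contribute at most $(1-2\alpha)^{-|I|L_{k+1}}\le e^{\nu|I|/2}$. Padding contributes a factor of at most 2, and the one-leaf terms have total weight at most 1. The total weight is at most $1+2|I|^2e^{\nu|I|/2}\le e^{\nu|I|}$, because $\nu|I|\ge\lambda|I|^{1/2}/64$. As $\mu_k-2\nu=\mu_{k+1}$, the induction closes. \eop

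\medskip\noindent\textbf{Small denominators.}
The iteration below will supply real energy corrections $e_K(\sigma)$, one for each interval $K$ with $|K|\ge L_0$ and each configuration $\sigma$ on $K$. For now we use only the following property.
\begin{itemize}
\item[(E)] $e_K(\sigma)$ is a function on $[-h,h]^{K\cap\Lambda}$. Its absolute value, and its Lipschitz constant for the maximum norm, are at most $\theta^{|K|}$.
\end{itemize}
Let $\bar G$ be the time average of $\sum_iG_i$. For a transition $E$ on $I$ with at least one flip, define
\begin{gather}
\Delta_k(E)=\sum_i(\tau_i-\sigma_i)h_i+\bar G(\tau)-\bar G(\sigma)+\sum_{K\subset I,\ |K|<L_{k+1}}\bigl[e_K(\tau)-e_K(\sigma)\bigr],\label{Delta}\\
\delta_k(E)=\min\{1,\dist(\Delta_k(E),\omega\mathbb Z)\}.
\end{gather}
The difference of $\bar G$ is determined by $E$, because the flips stay $R$ sites away from the ends of $I$.

Let $a$ be a generator of step $k$ with base $v$. Deleting none, one or both of the endpoints of $I_a$ gives at most four intervals that contain $I_v$. Let $\delta_a$ be the minimum of $\delta_k$ over the restrictions of $E_a$ to these intervals. We call a set of generators \emph{staggered} if their rightmost flips are all distinct, or if their leftmost flips are all distinct. For $|I|\ge L_k$, the non-resonance conditions of step $k$ on $I$ are:
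\begin{itemize}
\item[(N1)] $\delta_k(E)\ge\varepsilon^{|I|}$ for every transition $E$ on $I$ with at least one flip.
\item[(N2)] $\prod_{a\in\Sigma}\delta_a\ge\varepsilon^{n(g)}$ for every extended term $g$ of step $k+1$ with $I_g=I$ and every staggered set $\Sigma$ of generators in $g$.
\end{itemize}
They involve only the fields in $I\cap\Lambda$ and the $e_K$ with $|K|<L_{k+1}$. An interval is \emph{$k$-good} if the conditions of all steps $<k$ hold on all its subintervals. We define $\cG_\Lambda$ as the event that every interval is $k$-good for every $k$.

\begin{lemma}\label{prob}
Assume (E). For small $\varepsilon$ and $\theta$, the probability that (N1) or (N2) fails on $I$ at some step is at most $\eta\,\varepsilon^{|I|/4}$.
\end{lemma}

\emph{Proof.} Let $\Sigma$ be staggered. By reflection we may assume that the rightmost flips $r_a$ are distinct. Choose one restriction for each $a\in\Sigma$, call its energy (\ref{Delta}) $\Delta_a$, and fix all fields except the $h_{r_a}$. Write
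\[
\Delta_a=m_a\,(h_{r_a}+\Psi_a),
\]
where $m_a$ is the nonzero integer $\tau_{r_a}-\sigma_{r_a}$ of $E_a$.

We use an exponentially weighted norm, in the manner of Combes and Thomas \cite{CT}. Let $\|u\|=\max_i\beta^{-i}|u_i|$ with $\beta=8S+1$, and take $\theta\beta\le1/20$. The linear part of $\Psi_a$ involves only sites $i<r_a$. An interval $K$ contributes to (\ref{Delta}) only if it contains a flip, and then $\min K\le r_a$. A shift $u$ of the fields therefore changes $\Psi_a$ by at most
\[
\beta^{r_a}\|u\|\Bigl[\frac{2S}{\beta-1}+2\sum_{j\ge0}\beta^{-j}\sum_{\ell\ge1}(\theta\beta)^\ell\Bigr]\le\tfrac12\beta^{r_a}\|u\| .
\]
So $\Psi$ is a contraction with constant $1/2$. The Lipschitz map $(h_{r_a})\mapsto(\Delta_a)$ is thus injective. Almost everywhere, the eigenvalues of the derivative of $\Psi$ have modulus at most $1/2$, so the Jacobian of this map has modulus at least $2^{-|\Sigma|}$.

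Let $\phi(s)=\dist(s,\omega\mathbb Z)^{-1/2}$ when this distance is less than 1, and $\phi(s)=0$ otherwise. Each $\Delta_a$ ranges over a real interval of length at most $CL_{k(a)}h$. The integral of $\phi$ over it is at most $C(1+L_{k(a)}h/\omega)$. Changing variables and using the bound $1/h$ on the densities, we find
\begin{equation}
\mathsf E\prod_{a\in\Sigma}\phi(\Delta_a)\le\prod_{a\in\Sigma}C\Bigl(\frac1h+\frac{L_{k(a)}}\omega\Bigr)\le\prod_{a\in\Sigma}C\eta L_{k(a)} .\label{mom}
\end{equation}

Suppose (N2) fails for $g$, and put $n=n(g)$. After discarding the generators with $\delta_a=1$, we obtain a nonempty staggered set and a choice of restrictions with $\prod\phi(\Delta_a)>\varepsilon^{-n/2}$. By (\ref{poly}) there are at most $C^n$ such choices. Markov's inequality, (\ref{mom}) and (\ref{poly}) bound the probability by $\eta(C\varepsilon^{1/2})^n$. For small $\varepsilon$ this is at most $\eta\,\varepsilon^{|I|/4}e^{-\lambda n}$. We sum over $g$ by Lemma~\ref{count}, and over the at most $|I|$ relevant steps. The result is at most $\frac12\eta\,\varepsilon^{|I|/4}$.

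The same calculation for a single transition bounds the probability that (N1) fails at some step by $C\eta|I|^2q^{2|I|}\varepsilon^{|I|/2}$. This is also at most $\frac12\eta\,\varepsilon^{|I|/4}$. \eop

A general diagram can contain the same denominator many times, so (N2) does not apply to it directly. The next lemma shows that such repetitions are paid for by overlaps.

\begin{lemma}\label{cut}
Let $g\in\cT_k$ with $I_g$ $k$-good, or let $g\in\cA_k$ with $I_g$ $(k+1)$-good. Then $\prod_{a\in g}\delta_a\ge\varepsilon^{500\,n(g)}$.
\end{lemma}

\emph{Proof.} Let $g$ be a term, and put $n=n(g)$. We draw the root at the top and go through the generators from the top down, declaring some of them cut. For a generator $a$, let $\rho(a)$ be the lowest base of a cut generator that lies strictly above $a$, or the root if there is none. We \emph{cut} $a$ if some vertex $b$, strictly above $a$ and at or below $\rho(a)$, satisfies
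\begin{equation}
o_b\ge L_{k(a)}/2\qquad\text{and}\qquad\Omega_b\cap I_a\ne\emptyset .\label{wit}
\end{equation}
We then detach the base of each cut generator and leave in its place a leaf with the same transition. This splits $g$ into \emph{pieces}. Each piece is an extended term, and $a$ belongs to the piece with root $\rho(a)$.

\emph{Step 1. The bases of the cut generators have total length at most $38n$.}
Call a vertex $b$ \emph{near} a site $i$ if $o_b\ge1$ and $\dist(i,\Omega_b)\le9o_b$. Each $b$ is near at most $19o_b$ sites. Let $v$ be the base of a cut generator $a$, and let $i\in I_v$. The vertex in (\ref{wit}) is near $i$, because $|I_a|\le9L_{k(a)}/2\le9o_b$. To the pair $(v,i)$ we assign the site $i$, the lowest vertex $b$ strictly above $v$ that is near $i$, and the child of $b$ that leads to $v$.

This assignment is injective. Suppose that two cut bases $v\ne v'$ both contain $i$ and receive the same $b$ and the same child. If they are not nested, their lowest common ancestor lies below $b$ and has $i$ in its overlap. If $v'$ lies below $v$, the vertex in (\ref{wit}) for the generator of $v'$ lies at or below $v$ and is near $i$. Both cases contradict the choice of $b$. By (\ref{order}), the number of pairs $(v,i)$ is at most $2\cdot19\sum_bo_b\le38n$.

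\emph{Step 2. The uncut generators of a piece split into eight staggered sets.}
Let $a$ be an uncut generator of the piece, and put $L=L_{k(a)}$. No vertex of the piece strictly above $a$ satisfies (\ref{wit}). In (R3), $a$ is multiplied by a \emph{partner} of length at least $L$. Their overlap is nonempty and shorter than $L/2$. The two intervals therefore stick out of the overlap on opposite sides, each by more than $L/2$ sites. We say that $a$ is of right or left type according to the side on which its partner sticks out. We make three observations.

(i) If the product of $a$ and its partner has a flip $j$ in their overlap, then $j$ is a flip of every higher vertex of the piece. Indeed, by (R2) and (R3), every factor multiplied later either has no flips or has length at least $L$. The product extends more than $L/2$ sites on both sides of $j$. A factor of length at least $L$ that contained $j$ would therefore create a vertex satisfying (\ref{wit}).

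(ii) There are no three nested uncut generators $a\subset a'\subset a''$ of right type in the piece with the same rightmost flip $r$. Suppose there were. The interval $I_{a'}$ contains the interval of the partner of $a$, so it extends more than $L/2$ sites to the right of $r$. The overlap of $a'$ with its own partner is a right end segment of $I_{a'}$. It cannot contain $r$, for it would then satisfy (\ref{wit}) for $a$. So it lies to the right of $r$, where $a'$ has no flip. By (R3), the partner of $a'$ has a flip $j>r$ in this overlap, and $j$ is a flip of the product. By (i) applied to $a'$, the site $j$ is a flip of $a''$. This is a contradiction.

(iii) No site lies in the intervals of three pairwise non-nested uncut generators of the piece. Otherwise one of the three intervals, say $I_a$, is covered by the other two. It then shares at least $L_{k(a)}/2$ sites with one of them, and the lowest common ancestor of these two generators satisfies (\ref{wit}).

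By (ii) and (iii), at most four uncut generators of right type in the piece share a rightmost flip. They can therefore be split into four staggered sets. The left type is treated by reflection.

\emph{Step 3.} By Step 1, the orders of the pieces add up to at most $39n$. By Step 2 and (N2), the product of $\delta_a$ over the uncut generators is at least $\varepsilon^{8\cdot39n}$. By (N1), a cut generator with base $v$ has $\delta_a\ge\varepsilon^{|I_a|}\ge\varepsilon^{9|I_v|/2}$. The cut generators thus contribute at least $\varepsilon^{171n}$, and the full product is at least $\varepsilon^{483n}$.

If $g$ is a generator, we apply this bound to its at most three factors and use (N1) for $\delta_g$. This gives $\varepsilon^{484n}$. \eop

\medskip\noindent\textbf{The iteration.}
We construct, by induction on $k$, periodic amplitudes $f_g(t)$ for $g\in\cT_k$. The amplitude $f_g$ is defined whenever $I_g$ is $k$-good, and it depends only on the fields in $I_g\cap\Lambda$. The operators $V_I^{(k)}=\sum_{I_g=I}f_gE_g$ will be Hermitian, and
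\begin{equation}
\sum_{I_g=I}\|f_g\|\le\theta^{|I|},\qquad\sum_{I_g=I}\operatorname{Lip}f_g\le\theta^{|I|}.\label{ind}
\end{equation}
Both the supremum norm and the Lipschitz constant in the fields are taken on the set where $I$ is $k$-good, uniformly in $t$. On $\cG_\Lambda$, a periodic unitary will transform $H_\Lambda$ into
\begin{equation}
H^{(k)}=\sum_i(h_iS_i^z+G_i)+\sum_{|K|<L_k}D_K+\sum_{|I|\ge L_k}V_I^{(k)} .\label{Hk}
\end{equation}
For $k=0$, we regard each $V_i$ in $H_\Lambda$ as an operator on $[i-R,i+2R]$ and expand it in transitions. The amplitudes are at most $J$, so (\ref{ind}) holds for small $J$.

Suppose step $k$ has been reached. For $L_k\le|I|<L_{k+1}$, split $V_I^{(k)}=D_I+X_I$ into its diagonal and off-diagonal parts. Where $I$ is $k$-good, let $e_I(\sigma)$ be the time average of $\langle\sigma|D_I|\sigma\rangle$. A real Lipschitz function on a subset of a metric space extends to the whole space with the same bound and the same Lipschitz constant \cite{McS}. We use such an extension to define $e_I(\sigma)$ for all fields, taking zero if $I$ is never $k$-good. Then (E) holds for these intervals, and the conditions of step $k$ are defined.

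Put
\[
\cD=-\ii\partial_t+\sum_i(h_iS_i^z+G_i)+\sum_{|K|<L_{k+1}}D_K .
\]
We solve $[\cD,A_I]=X_I$ for a periodic $A_I$. Each matrix element obeys an equation $-\ii\dot u+\Delta(t)u=f$, where $\Delta(t)$ is a real energy difference with time average $\bar\Delta$. If $\bar\Delta\notin\omega\mathbb Z$, its unique periodic solution is
\begin{equation}
(\cR f)(t)=\frac{\ii}{1-e^{-\ii\bar\Delta T}}\int_{t-T}^te^{-\ii\int_s^t\Delta}f(s)\,ds,\qquad\|\cR\|\le\frac{2}{\dist(\bar\Delta,\omega\mathbb Z)} .\label{res}
\end{equation}
The solution operators of two such equations satisfy
\begin{equation}
\cR-\cR'=-\cR(\Delta-\Delta')\cR' .\label{resid}
\end{equation}

For an interval $K\supset I$, let $A_I[K]$ be the solution obtained by keeping in $\cD$ only the $D_{K'}$ with $K'\subset K$. It is supported in $K$. If $K$ is $(k+1)$-good, the averages $\bar\Delta$ are given by (\ref{Delta}), so the solution exists by (N1). It is anti-Hermitian by uniqueness. We have $A_I=A_I[\hat I]$, where $\hat I$ is $I$ enlarged by $L_{k+1}$ sites on each side.

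Let $A_{I,K}$ be $A_I[K]$, minus the two solutions with one endpoint of $K$ deleted, plus the solution with both deleted. Intervals that do not contain $I$ are omitted. Then $A_I=\sum_{I\subset K\subset\hat I}A_{I,K}$.

Suppose $K$ is larger than $I$ on both sides. Use subscripts $1$ and $0$ to show whether its left and right endpoints are kept. Let $d_{\rm l}$, $d_{\rm r}$ and $d_{\rm lr}$ be the contributions to $\Delta(t)$ of those $K'\subset K$ that contain only the left endpoint, only the right endpoint, or both. Equation (\ref{resid}) gives
\begin{equation}
\cR_{11}-\cR_{01}-\cR_{10}+\cR_{00}=-\cR_{11}d_{\rm lr}\cR_{01}+\cR_{11}(d_{\rm r}+d_{\rm lr})\cR_{10}d_{\rm l}\cR_{01}+\cR_{10}d_{\rm l}\cR_{01}d_{\rm r}\cR_{00}.
\end{equation}
If $K$ is larger on one side only, we use (\ref{resid}) once. Multiplying a transition by the energy difference of $D_{K'}$ is the same as commuting it with $D_{K'}$, and gives zero unless $K'$ meets $I$. Expanding $X_I$ and the $D_{K'}$ in diagrams, we obtain
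\[
A_{I,K}=\sum_af_aE_a ,
\]
a sum over the generators (R2) with base interval $I$ and $I_a=K$. Up to a sign, each nonzero $f_a$ is built from the amplitudes of the factors of $a$ by multiplication and at most three operators $\cR$. Each of these has norm at most $2/\delta_a$.

Let $U_k$ be the product of the finitely many unitaries $e^{A_I}$, applied in increasing order of $I$. Ordered local conjugations of this kind were used in Ref.~\cite{FP}. We have
\[
e^{A_I}\cD e^{-A_I}=\cD-\sum_{p\ge0}\frac{\ad_{A_I}^pX_I}{(p+1)!}.
\]
Consequently $U_k(-\ii\partial_t+H^{(k)})U_k^\dagger-\cD$ is a sum of expressions
\[
c\,\ad_{A_{I_p}}\cdots\ad_{A_{I_1}}Y,\qquad I_1\le\dots\le I_p .
\]
Here either $Y=X_I$ and $p\ge1$, or $Y=V_I^{(k)}$ with $|I|\ge L_{k+1}$ and $p\ge0$. Each coefficient $c$ is a difference of two numbers in $[0,1]$, so $|c|\le1$.

We insert the $A_{I,K}$ and label each nested commutator by the union of its intervals. A label shorter than $L_{k+1}$ is extended to the right. Collecting equal labels defines the Hermitian operators $V_I^{(k+1)}$ and gives (\ref{Hk}) at step $k+1$. We now expand in transitions, drop the commuting pairs, and expand the identity on the added sites. This produces terms of the form (R3). The amplitude of each is $\pm c$ times the product of the amplitudes of its factors.

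It remains to prove (\ref{ind}). Let $g\in\cT_{k+1}\cup\cA_k$ and $n=n(g)$. By (\ref{bare}), $g$ has at least $n/(2L_0)$ original leaves, so
\[
|f_g|\le J^{n/(2L_0)}\prod_{a\in g}(2/\delta_a)^3 .
\]
To compare two good field configurations, we exchange the operators $\cR$ one at a time using (\ref{resid}). By the inductive bounds on the $D_K$, an energy difference $\Delta(t)$ in a generator $a$ has Lipschitz constant at most $CL_{k(a)}$. Each denominator then occurs at most three times for each of the two configurations. Lemma~\ref{cut} and (\ref{poly}) give
\begin{equation}
\|f_g\|,\ \operatorname{Lip}f_g\le\bigl(CJ^{1/(2L_0)}\varepsilon^{-3000}\bigr)^n\le(\theta e^{-\lambda})^n
\end{equation}
for small $J$, uniformly in $k$. Lemma~\ref{count} now yields (\ref{ind}) at step $k+1$, and the absolute convergence of all the expansions above. It also yields
\begin{equation}
\|A_I\|\le\sum_{K\supset I}\theta^{|K|}\le2\theta^{|I|},\qquad|\hat I|\le4|I| .\label{A}
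\end{equation}
This completes the induction. In particular, (E) holds for all $K$.

\medskip\noindent\textbf{Proof of Theorem \ref{main}(c).}
Every nonzero $V_I^{(k)}$ has $I\cap\Lambda\ne\emptyset$. On $\cG_\Lambda$ we therefore have $\sum_I\|V_I^{(k)}\|\to0$, and $U=\lim_kU_k\cdots U_0$ converges uniformly in $t$. Passing to the limit in the propagators gives (\ref{diag}). For a static chain, $\cR$ maps constants to constants, so nothing depends on $t$. The bound on $D_K$ follows from (\ref{ind}) with $\theta\le\zeta$.

Each interval $I$ contributes at most one gate $e^{A_I}$ to $U$. By (\ref{A}), this gate changes an operator of norm 1 by at most $4\theta^{|I|}$. At most $4\ell$ gates with $|I|=\ell$ act on a given site. Hence $\|U^\dagger S_i^zU-S_i^z\|\le16S\sum_\ell\ell\theta^\ell\le\zeta$ for small $\theta$.

The last bound follows by a Lieb--Robinson recursion \cite{LR}. It suffices to treat a finite product of gates $u_M\cdots u_1$. Let $O'$ have norm 1 and act on $[j_0,\infty)$. Let $c(j)$ be the supremum of $\|[u_M\cdots u_sOu_s^\dagger\cdots u_M^\dagger,O']\|$ over $s$ and over all $O$ of norm 1 acting on $(-\infty,j]$. Only the gates that act on both $j$ and $j+1$ can take an operator out of this class. For $j<j_0$ we obtain
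\[
c(j)\le\sum_{\ell\ge1}16\,\ell\,\theta^\ell\max_{j<j'\le j+4\ell}c(j') .
\]
Also $c(j)\le2$ for all $j$. Choose $\theta$ so that $32\sum_\ell\ell(\theta/\zeta^4)^\ell\le1$. Downward induction on $j$ gives $c(j)\le\zeta^{j_0-j}$ for $j<j_0$. The opposite order of the half-lines follows by reflection. \eop

\medskip\noindent\textbf{Proof of Theorem \ref{main}(a) and (b).}
We use the Lov\'asz local lemma \cite{EL} and its constructive form \cite{MT}. Let finitely many events $B$ depend on independent variables. Suppose there are numbers $x_B\in(0,1)$ with $\PP(B)\le x_B\prod(1-x_{B'})$, where the product runs over the other events that share a variable with $B$. Then no event occurs with probability at least $\prod_B(1-x_B)$. Moreover, suppose that we keep resampling the variables of some event that occurs. This process stops almost surely, and $B$ is resampled at most $x_B/(1-x_B)$ times on average.

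For an interval $K\subset\Lambda$, let $B_K$ be the event that a condition fails on some $I$ with $I\cap\Lambda=K$. It depends only on the fields in $K$, and $\cG_\Lambda$ is the event that no $B_K$ occurs. Take $\varepsilon^{1/4}\le1/40$. Lemma~\ref{prob} gives $\PP(B_K)\le2\eta\,40^{-|K|}$.

Choose $x_K=\eta\,10^{-|K|}$. Then $\sum_{K\ni i}x_K\le10\eta/81$, so the product of $1-x_{K'}$ over the $K'$ that meet $K$ is at least $2^{-|K|}$. The hypothesis of the local lemma holds, and
\[
\PP(\cG_\Lambda)\ge\exp\Bigl(-2\sum_Kx_K\Bigr)\ge e^{-\eta|\Lambda|}.
\]
Let $(h_i')$ be the output of the resampling process started from $(h_i)$. The site $i$ is resampled with probability at most $\sum_{K\ni i}x_K/(1-x_K)\le\eta$. \eop

\medskip
We next turn to the dynamical properties of the full chain, with independent fields and arbitrary $N$. We return to the original energy units. The first quantity is the local magnetization, which was computed for the N\'eel state in Ref.~\cite{Hu}.

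\begin{theorem}\label{mem}
For every $\zeta\in(0,1)$ there is $C=C(S,R,\zeta)$ such that, for $\gamma\le1/C$ and all $N$, $i$ and $t\ge0$,
\begin{equation}
\PP\Bigl(\sup_{0\le s\le t}\|S_i^z(s)-S_i^z\|\le\zeta\Bigr)\ge(2+Jt)^{-C\gamma}.
\end{equation}
\end{theorem}

\emph{Proof.} Apply Theorem~\ref{main} with $\zeta/3$ in place of $\zeta$, and with $\Lambda=[i-\ell,i+\ell]\cap[1,N]$ for some $\ell>R$. On $\cG_\Lambda$, put $\tilde S(t)=U(t)^\dagger S_i^zU(t)$. By (\ref{diag}) we have $\tilde S(t)=W_\Lambda(t)\tilde S(0)W_\Lambda(t)^\dagger$, and hence
\[
\frac{d}{dt}W^\dagger\tilde SW=\ii\,W^\dagger[H-H_\Lambda,\tilde S]\,W .
\]
The terms of $H-H_\Lambda$ are at distance more than $\ell-R$ from $i$. By (\ref{loc}), the right side has norm at most $CJ3^{-\ell}$. Using $\|\tilde S-S_i^z\|\le\zeta/3$ at times $0$ and $s$, we get
\[
\|S_i^z(s)-S_i^z\|\le2\zeta/3+CJs\,3^{-\ell}.
\]
This is at most $\zeta$ for all $s\le t$ if $\ell=\lceil C'\ln(2+Jt)\rceil$ with $C'$ large. Finally, $\PP(\cG_\Lambda)\ge e^{-\eta(2\ell+1)}$. \eop

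The bound is in operator norm, so it holds for all initial states at once. Given $p\in(0,1)$, a spin keeps its magnetization with probability at least $1-p$ as long as $2+Jt\le e^{p/(C\gamma)}$. For a static chain this time is exponential in $h/J$. The exponential growth seen numerically in Ref.~\cite{Sun} is thus established as a lower bound on the local relaxation time.

The theorem also constrains the limit $t\to\infty$. Let $\|\cdot\|_2$ be the normalized Hilbert--Schmidt norm. Since $\|S_i^z\|_2\ge1/2$, the choice $\zeta=1/4$ gives
\begin{equation}
\mathsf E\,\Bigl\|\frac1t\int_0^tS_i^z(s)\,ds\Bigr\|_2^2\ge\tfrac1{16}(2+Jt)^{-C\gamma}.\label{auto}
\end{equation}
The left side is the infinite-temperature autocorrelation function, averaged over both times and over the disorder. It cannot decay faster than a power law with an exponent of order $\gamma$.

The second quantity is the light cone. Following the rare-region picture of Ref.~\cite{Aga}, which was also used in Ref.~\cite{DGHP}, we treat a localized interval as a barrier.

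\begin{theorem}\label{cone}
There are $c,C>0$, depending only on $S$ and $R$, such that the following holds for $\gamma\le c$ and $r\ge r_0(S,R,\gamma)$. Fix $j$ with $1\le j<N-r$. With probability at least $1-e^{-r^{1/3}}$,
\begin{equation}
\|[O(t),O']\|\le C(1+Jt)\,r^{-c/\gamma}\,\|O\|\|O'\|
\end{equation}
for all $t\ge0$, all $O$ acting on sites $\le j$, and all $O'$ acting on sites $>j+r$.
\end{theorem}

\emph{Proof.} Apply Theorem~\ref{main} with $\zeta=1/e$, and put $m=\lfloor(\ln r)/(6\eta)\rfloor$. For large $r$ we have $m>R$. The gap between the two supports contains $\lfloor r/3m\rfloor$ disjoint intervals $\Lambda$ of length $3m$. Their events $\cG_\Lambda$ are independent, and each has probability at least $r^{-1/2}$. For large $r$, one of them occurs with probability at least $1-e^{-r^{1/3}}$.

Fix such a $\Lambda$, and let $\|O\|=\|O'\|=1$. The unitary $\tilde W=U(t)W(t)U(0)^\dagger$ is the propagator of $\tilde H=D+U(H-H_\Lambda)U^\dagger$, and
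\[
\|[O(t),O']\|=\bigl\|[\tilde W^\dagger U(t)OU(t)^\dagger\tilde W,\ U(0)O'U(0)^\dagger]\bigr\| .
\]
Let $\Gamma_{\rm l}$ and $\Gamma_{\rm r}$ be the half-lines to the left and right of the middle third of $\Lambda$. Averaging over all unitaries on a half-line turns the commutator bound in (\ref{loc}) into a bound on the error of a normalized partial trace \cite{BHV}. Up to errors $Ce^{-m}$, we may therefore replace the two rotated observables by operators on $\Gamma_{\rm l}$ and $\Gamma_{\rm r}$, respectively. In the same way we replace each rotated term of $H-H_\Lambda$ by an operator on $\Gamma_{\rm l}$ or on $\Gamma_{\rm r}$. We also drop the $D_K$ that meet both half-lines. This changes $\tilde H$ by at most $CJe^{-m}$, and hence $\tilde W$ by at most $CJte^{-m}$.

The remaining Hamiltonian is $H_{\rm l}+H_{\rm r}$, where $H_{\rm l}$ collects the terms that meet $\Gamma_{\rm l}$. The operator $H_{\rm l}$ acts trivially on $\Gamma_{\rm r}$, the operator $H_{\rm r}$ acts trivially on $\Gamma_{\rm l}$, and both are diagonal on the middle third. They commute with each other at all pairs of times. The left observable therefore never reaches $\Gamma_{\rm r}$, and the approximate commutator vanishes. The claim follows from $e^{-m}\le e\,r^{-1/(6\eta)}$. \eop

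Information thus needs a time of order at least $r^{c/\gamma}/J$ to travel a distance $r$. For a static chain, the dynamical exponent is at least $ch/J$.

Finally, we discuss periodic driving. The drive entered the proof only through Eq.~(\ref{res}) and the number of multiples of $\omega$ counted in Eq.~(\ref{mom}). For this reason the theorems need $\omega\gg J$ but not $\omega\gg h$. When $J\ll\omega\ll h$, a single spin flip can exchange many quanta with the drive, and the high-frequency bounds of Ref.~\cite{ADHH} do not apply. Theorem~\ref{mem} still gives a memory time $e^{c\omega/J}/J$, and Eq.~(\ref{auto}) rules out exponential relaxation of the averaged autocorrelation. The waveform is arbitrary, and so is the amplitude of a diagonal drive. A transverse drive only contributes to $J$.

\section{Summary}

In this paper, we proved unconditional localization bounds for random-field chains of any spin with finite-range interactions, both static and periodically driven. They include the spin-1 chains with spin-flip terms studied in Ref.~\cite{Hu}. A complete set of exponentially local integrals of motion exists with probability at least $e^{-C\gamma N}$, and this rate is optimal for the class of models considered. Resampling a fraction $C\gamma$ of the fields produces such a set at every length. In arbitrarily long chains with independent fields, most spins keep their magnetization up to times $e^{c/\gamma}/J$, and information spreads no faster than $t^{C\gamma}$.

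We have not proved MBL for independent fields at fixed $\gamma$ in the limit $N\to\infty$, and we have not located a transition. Our constants are not optimized and say nothing about disorder strengths of order one. A quasi-periodic field can be included in $G_i$, but it is covered only when a random field of width at least $C_*J$ is added to it. The purely quasi-periodic case remains open.

\end{document}
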